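# The exact minimum size of a maximal biplane graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric graph is *biplane* if it is the union of two plane graphs. García et al. proved that an edge-maximal biplane graph on $n$ points, $h$ of them on the convex hull, has at least $\max\{7n/2-h-5,\ 3n-6\}$ edges. They also gave examples with about $4n-h$ edges. We determine the minimum exactly for all $n$ and $h$. For fixed $h$ it is $23n/6+O(1)$, so neither earlier bound is asymptotically tight.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane, no three collinear, with $h$ vertices on its convex hull. A straight-line graph on $S$ is *biplane* if its edges can be partitioned into two crossing-free graphs. It is *maximal* if no segment between points of $S$ can be added so that it stays biplane. The partition may change when an edge is added. Let $m(n,h)$ be the least number of edges of a maximal biplane graph, over all such sets $S$.

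**Previous results.** García, Hurtado, Korman, Matos, Saumell, Silveira, Tejel and Tóth [1, Theorems 1 and 2] proved
$$\max\Big\{\frac{7n}{2}-h-5,\ 3n-6\Big\}\ \le\ m(n,h)\ \le\ 4n-h-6,$$
and lowered the upper bound by one when $h=3<n$. Bachmann et al. [2] study the same objects as saturated drawings of geometric thickness two. They obtain the lower bound $3n-6$, and they list bounds in terms of the hull size as an open problem. I know of no bounds better than those of [1].

**New results.** We close the gap.

**Theorem 1.** *For all $3\le h\le n$ with $(n,h)\ne(4,3)$,*
$$m(n,h)=4n-h-6-\Big\lfloor \min\Big\{\frac{n-h}{2},\ \frac n4,\ \frac{n+2h}{6}\Big\}\Big\rfloor .$$
*Equivalently,*
$$m(n,h)=\begin{cases}\lceil (23n-8h)/6\rceil-6, & h\le n/4,\\ \lceil 15n/4\rceil-h-6, & n/4\le h\le n/2,\\ \lceil (7n-h)/2\rceil-6, & h\ge n/2.\end{cases}$$

Trivially $m(4,3)=6$. For a triangular hull and $n\ge12$ the theorem gives $m(n,3)=\lceil 23n/6\rceil-10$. The previous bounds were $7n/2-8$ and $4n-10$.

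Call a pair of triangulations of $S$ *stable* if no common edge is flippable in either of them. The lower bound in [1] uses only the fact that a maximal biplane graph is the union of a stable pair. We also determine exactly what this weaker hypothesis gives.

**Theorem 2.** *For all $3\le h\le n$ with $(n,h)\ne(4,3)$, the least number of edges in the union of a stable pair is*
$$4n-h-6-\Big\lfloor \min\Big\{\frac{n-h}{2},\ \frac n4\Big\}\Big\rfloor .$$

We use two earlier ideas. Charging an unflippable edge to its reflex endpoint goes back to Hurtado, Noy and Urrutia [3]; the term "locked" follows [4]. Exchanging the two triangulations inside a face of their intersection is from [1]. The only nonstandard result we quote is the maximality criterion of [1], stated in Section 4.

## 2. Locked edges

We identify graphs on $S$ with their edge sets. A vertex or edge is *inner* if it is not a vertex or edge of the convex hull.

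Let $R,B$ be triangulations of $S$ and let $P=R\cap B$. The *excess* of the pair is
$$X=\#\{\text{inner edges of }P\}-2(n-h).$$
Every triangulation has $3n-h-3$ edges, so
$$|R\cup B|=4n-h-6-X. \tag{1}$$
Both theorems are therefore statements about the largest possible excess.

An inner edge $e$ of a triangulation $T$ is a diagonal of the quadrilateral formed by its two triangles. If this quadrilateral is convex, $e$ is *flippable*. Otherwise the quadrilateral has exactly one reflex vertex. That vertex is an inner vertex and an endpoint of $e$, and we say that $e$ is *locked* at it.

**Lemma 3.** *Let $v$ be an inner vertex of a triangulation $T$.*

*(a) If two edges $vp,vq$ are locked at $v$, then $vpq$ is a triangle of $T$. Moreover, $v$ lies inside the triangle $pqr$ for every other neighbour $r$ of $v$.*

*(b) If three edges are locked at $v$, then $v$ has degree 3 in $T$.*

*(c) At least three edges $vx$ are not locked at $x$.*

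*Proof.* For an edge locked at $v$, the two angles at $v$ next to it form a sector of size greater than $\pi$. Two such sectors must overlap, so any two edges locked at $v$ are consecutive around $v$. This gives (b) and the first part of (a).

Each of the three angles determined by $vp,vq,vr$ is either the angle of the triangle $vpq$ or lies in the complement of one of the two sectors. All three are thus less than $\pi$, which completes (a).

For (c), the triangles at $v$ form a simple polygon. It has at least three convex vertices $x$, and for these $vx$ is not locked at $x$. ∎

We treat two settings at once. Each comes with a family of triangulations containing $P$, called *sheets*.

**The stable setting.** Here $(R,B)$ is a stable pair, and the sheets are $R$ and $B$.

**The maximal setting.** Let $G$ be a maximal biplane graph. Extend its two layers to triangulations $R,B$. By maximality $G=R\cup B$. Every bounded face of $P$ is triangulated both by $R$ and by $B$. A sheet is obtained by choosing one of these two triangulations in each face, independently.

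In both settings $R$ and $B$ are sheets, and **no edge of $P$ is flippable in any sheet**. To see this in the maximal setting, let $T$ be a sheet and let $T'$ be the sheet with all choices reversed. Suppose $e\in P$ can be flipped to $e^*$ in $T$. Then $e^*\notin G$, because $e^*$ crosses $e$. But $G+e^*=(T-e+e^*)\cup T'$ is biplane, a contradiction.

A vertex $v$ *claims* an inner edge $e\in P$ if $e$ is locked at $v$ in some sheet. Every inner edge of $P$ is claimed by at least one endpoint, and hull vertices claim nothing. An edge claimed only by $v$ is *private to $v$*; it is locked at $v$ in every sheet. An edge claimed by both endpoints is *shared*.

Suppose $vp$ and $vq$ are both private to $v$. By Lemma 3(a), $vpq$ is a triangle of every sheet, and hence a face of $P$. We call it a *private triangle* with *tip* $v$ and *base* $pq$. Its tip is unique, since no edge is private to both endpoints.

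**Lemma 4.**

*(a) A vertex that claims more than two edges has degree 3 in $P$.*

*(b) If an inner vertex $v$ claims at most two edges, then every sheet has an edge at $v$ that is not in $P$.*

*(c) A shared edge borders at most one private triangle.*

*(d) If $vp$ is private to $v$ and $vq$ is shared, then $vpq$ is a triangle of some sheet, and it is not a private triangle.*

*Proof.* (a) If $v$ claims $e$, the two angles of $P$ at $v$ next to $e$ sum to more than $\pi$. So the edges claimed by $v$ are pairwise consecutive in $P$.

(b) Otherwise the three edges given by Lemma 3(c) lie in $P$, and so they are all locked at $v$.

(c) Otherwise the edge has the same two triangles in all sheets, and is always locked at the same end.

(d) Apply Lemma 3(a) in a sheet where $vq$ is locked at $v$. Neither $v$ nor $q$ can be a tip of $vpq$, because $vq$ is shared. Nor can $p$, because $p$ does not claim $vp$. ∎

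The next lemma is the only place where we use the independence of the choices in different faces.

**Lemma 5.** *In the maximal setting, let $up,uq$ be private to $u$ and let $uv$ be shared. Suppose some edge $vr$ is private to $v$. Then $uv$ is a bridge of $P$, or one of the triangles $uvp$, $uvq$ is a face of $P$.*

*Proof.* Suppose neither conclusion holds. Take a sheet in which $uv$ is locked at $u$. By Lemma 3(b), its triangles at $uv$ are $uvp$ and $uvq$. They lie in different faces of $P$, because $uv$ is not a bridge.

Reverse the choice in the face containing $uvp$. The triangles at $uv$ become $uvp'$ and $uvq$. Here $p'\ne p$, since a triangle of both $R$ and $B$ is a face of $P$. Now $u$ has degree at least 4, so by Lemma 3(b) the edge $uv$ is locked at $v$. Lemma 3(a) gives $r\in\{p',q\}$.

Reversing the other face instead gives $r\in\{p,q'\}$ with $q'\neq q$. The points $p,p'$ lie on one side of the line $uv$ and $q,q'$ lie on the other. So the two sets are disjoint, a contradiction. ∎

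## 3. The lower bounds

**Proposition 6.** *Let $(n,h)\neq(4,3)$. In both settings, $2X\le n-h$ and $4X\le n$. In the maximal setting, also $6X\le n+2h$.*

Since $X$ is an integer, this and (1) give the lower bounds in Theorems 1 and 2.

### 3.1 The excess comes from trees

Let $A$ be the set of vertices that claim three edges. By Lemma 4(a), each of them has degree 3 in $P$ and claims all its edges. Put $H=P-A$. This graph contains the hull. Let $I$ be its set of inner vertices, so that $n=|A|+|I|+h$.

An edge private to a vertex cannot have its other endpoint in $A$. For $v\in I$ define:

- $s(v)$, the number of edges private to $v$ (they all lie in $H$);
- $\mu(v)$, the number of shared edges of $H$ at $v$;
- $b(v)$, the number of shared edges from $v$ to $A$.

Then $s+\mu+b\le2$. Put
$$d(v)=2-s(v)-\mu(v)/2,\qquad D=\sum_{v\in I}d(v).$$
Note that $d(v)\ge b(v)\ge0$, and that $H$ has exactly $2|I|-D$ inner edges.

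A component $Q$ of $P[A]$ with $|Q|$ vertices and $e(Q)$ edges is incident with $3|Q|-e(Q)$ edges of $P$. Hence
$$X=\sum_Q\big(|Q|-e(Q)\big)-D\ \le\ \tau-D, \tag{2}$$
where $\tau$ is the number of components of $P[A]$ that are trees. We call these components simply *trees*.

For a tree $Q$ define:

- $t(Q)$, the number of private triangles with tip in $Q$;
- $t^\circ(Q)$, the number of those whose base is an inner edge;
- $b(Q)$, the number of shared edges between $Q$ and $H$;
- $\omega(Q)$, the total weight of these shared edges, where an edge ending at $v\in I$ has weight $4-s(v)\in\{3,4\}$.

Every other edge of $P$ between $Q$ and $H$ is private to its endpoint in $Q$.

An *angle of $H$* is a sector between consecutive edges of $H$ at a vertex, other than the $h$ sectors outside the hull. An inner vertex of degree $j\geq 0$ in $H$ has $j$ angles. A tree $Q$ *fills* an angle at $p$ if some edge of $R\cup B$ leaves $p$ strictly inside the angle, and all such edges belong to $P$ and end in $Q$. Different trees cannot fill the same angle.

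**Lemma 7.** *Let $Q$ be a tree, and let $(n,h)\ne(4,3)$.*

*(a) $|Q|+t^\circ(Q)/2+b(Q)\ge2$.*

*(b) $|Q|+t(Q)+2b(Q)\ge4$.*

*(c) In the maximal setting, if $|Q|+t(Q)+\omega(Q)\le5$, then $Q$ fills an angle or is incident with a bridge of $P$.*

*Proof.* A vertex of $Q$ with two private edges is a tip. This gives three facts.

- If $b(Q)=0$ and $|Q|=1$, then $t(Q)=3$.
- If $b(Q)=0$ and $|Q|\ge2$, then $t(Q)\ge2$, because $Q$ has two leaves.
- If $b(Q)=1$, then $t(Q)\ge1$.

Part (b) follows at once.

For (a), only the case $Q=\{u\}$, $b(Q)=0$ needs an argument. The three bases form a triangle whose only interior point of $S$ is $u$. Suppose two of them are hull edges. Then the third joins two hull vertices, so nobody claims it, and it is a hull edge too. This forces $(n,h)=(4,3)$. Hence $t^\circ(Q)\ge2$.

For (c), assume that $Q$ is incident with no bridge. The three facts leave the following cases.

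*Case 1: $b(Q)=1$, $Q=\{u\}$ and $\omega(Q)=3$.* Let $uv$ be the shared edge and $up,uq$ the private edges. Since $s(v)=1$, Lemma 5 applies, and we may assume $uvp$ is a face of $P$. The edges $pv,pq$ lie in $H$. The faces $uvp$ and $upq$ together form an angle of $H$ at $p$, and $Q$ fills it.

*Case 2: $b(Q)=0$ and $|Q|=1$.* At any neighbour of the vertex of $Q$, two of the three private triangles form an angle filled by $Q$.

*Case 3: $b(Q)=0$ and $Q$ is an edge $uv$.* By Lemma 5 there is a triangular face $uvp$ with $p$ in $H$. The private triangle of $u$, the face $uvp$ and the private triangle of $v$ are consecutive around $p$. They form an angle filled by $Q$.

*Case 4: $b(Q)=0$ and $Q$ is a path $uvu'$.* The vertex $v$ has exactly one neighbour $p$ in $H$, and $vp$ is private to $v$. By Lemma 5, each of $uv$ and $u'v$ borders a triangular face whose third vertex is in $H$. That vertex must be $p$. These two faces and the private triangles of $u$ and $u'$ form an angle at $p$ filled by $Q$. ∎

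### 3.2 Counting bases, angles and bridges

Let $t$ and $t^\circ$ be the sums of $t(Q)$ and $t^\circ(Q)$ over all trees. Let $f$ be the number of trees that fill an angle. Let $\beta$ be the number of trees incident with a bridge of $P$.

Write $[\,\cdot\,]$ for the indicator of a condition. For $v\in I$ put
$$\sigma(v)=2s+\frac{\mu}{2}-3[s=2]-[s=1\text{ and }\mu+b=1],$$
$$\kappa(v)=2s+\mu-3[s=2]-[s+\mu\ge1]-[s=\mu=1].$$
The following table lists all possibilities.

| $(s,\mu,b)$ | $d$ | $\sigma$ | $\kappa$ | $\sigma+2\kappa+d+(4-s)b$ | $1+6d$ |
|---|---|---|---|---|---|
| $(2,0,0)$ | $0$ | $1$ | $0$ | $1$ | $1$ |
| $(1,1,0)$ | $1/2$ | $3/2$ | $1$ | $4$ | $4$ |
| $(1,0,1)$ | $1$ | $1$ | $1$ | $7$ | $7$ |
| $(1,0,0)$ | $1$ | $2$ | $1$ | $5$ | $7$ |
| $(0,2,0)$ | $1$ | $1$ | $1$ | $4$ | $7$ |
| $(0,1,\le1)$ | $3/2$ | $1/2$ | $0$ | $\le6$ | $10$ |
| $(0,0,\le2)$ | $2$ | $0$ | $0$ | $\le10$ | $13$ |

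**Lemma 8.** *We have $t\le h+\sum_{v\in I}\sigma(v)$ and $t^\circ\le2|I|$.*

*Proof.* Call a side of an edge of $H$ *occupied* if the edge borders a private triangle on that side. A private triangle with tip in $I$ occupies three sides, at least two of them on inner edges. A private triangle with tip in $A$ occupies one side, on its base. No side is occupied twice.

A hull edge has at most one occupied side. So does a shared edge, by Lemma 4(c). So does the private edge of a vertex with $s=1$ and $\mu+b=1$, by Lemma 4(d) and because private triangles belong to every sheet.

Thus the inner edges of $H$ have at most $\sum_{v\in I}(\sigma+3[s=2])$ occupied sides. Subtracting the sides used by triangles with tip in $I$ gives
$$t\le h+\sum_{v\in I}\sigma,\qquad t^\circ\le\sum_{v\in I}\big(\sigma+[s=2]\big).$$
By the table, each term of the last sum is at most 2. ∎

**Lemma 9.** *We have $f\le h+\sum_{v\in I}\kappa(v)$.*

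*Proof.* The graph $H$ has $2e(H)-h=h+\sum_{v\in I}(2s+\mu)$ angles. The private triangles with tip in $I$ account for $\sum_{v\in I}3[s=2]$ of them, and none of these is filled. Call an angle *spare* if it is neither one of these nor filled. It suffices to find $[s+\mu\ge1]+[s=\mu=1]$ spare angles at each $v\in I$.

Suppose $s+\mu\ge1$, so that $v$ is not isolated in $H$. By Lemma 4(b), some angle at $v$ contains an edge of $(R\cup B)\setminus P$. This angle is spare.

Suppose $s=\mu=1$, with private edge $vp$ and shared edge $vq$. Take a sheet $T$ containing the triangle $vpq$, as in Lemma 4(d). The angle $pvq$ is an angle of $H$. It contains no edge of $P$ and does not belong to a private triangle, so it is spare. It also contains no edge of $T$. Hence Lemma 4(b), applied to $T$, gives a second spare angle. ∎

**Lemma 10.** *We have $2\beta\le D$.*

*Proof.* We first show that every nonempty $U\subseteq I$ spans at most $2|U|-2$ edges of $H$. Take a smallest counterexample $U$. Deleting a vertex of degree at most 2 would give a smaller one, so $H[U]$ has minimum degree at least 3.

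In the sheet $R$, every edge of $H[U]$ is locked at a vertex of $U$, and at most two are locked at each vertex. By Lemma 3(a), at most one is locked at each extreme point of $U$. There are at least three extreme points. So $H[U]$ has at most $2|U|-3$ edges, a contradiction.

It follows that every component $K$ of $H$ not containing the hull satisfies
$$\sum_{v\in K}d(v)=2|K|-e(K)\ge2.$$
It remains to show that $H$ has at least $\beta+1$ components.

For each of the $\beta$ trees, choose one incident bridge of $P$ and delete it. These bridges are distinct, because no edge of $P$ joins two components of $P[A]$. A component of $P$ that loses $j\ge1$ bridges falls into $j+1$ pieces.

Every such piece contains a vertex of $H$. Otherwise it is a subtree $Q'$ of one of the $\beta$ trees. Then $|Q'|+2\ge3$ edges of $P$ leave $Q'$, and at most one of them was deleted, which is impossible. No edge of $H$ was deleted, so $H$ has at least $\beta+1$ components. ∎

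### 3.3 Proof of Proposition 6

We have $\sum_Q b(Q)\le\sum_{v\in I}b(v)\le D$. Summing Lemma 7(a) over the trees and using Lemma 8 gives
$$2\tau\le|A|+|I|+D=n-h+D.$$
The table shows that $\sigma\le1+d$. So Lemmas 7(b) and 8 give
$$4\tau\le|A|+(h+|I|+D)+2D=n+3D.$$

In the maximal setting, $|Q|+t(Q)+\omega(Q)\ge4$ for every tree, by Lemma 7(b). By Lemma 7(c), this quantity is at least 6 unless $Q$ is counted in $f$ or $\beta$. Lemmas 8–10 and the last two columns of the table now give
$$\begin{aligned}
6\tau&\le|A|+t+\sum_Q\omega(Q)+2f+2\beta\\
&\le|A|+3h+\sum_{v\in I}\big(\sigma+2\kappa+d+(4-s)b\big)\\
&\le|A|+3h+|I|+6D\\
&=n+2h+6D.
\end{aligned}$$
Together with (2) and $D\ge0$, these three inequalities prove the proposition. ∎

## 4. The constructions

Let $R,B$ be triangulations and $P=R\cap B$. We use the following criterion.

**Maximality criterion** [1, Theorem 3]. *The graph $R\cup B$ is maximal biplane if and only if no inner edge $e\in P$ has either of these properties:*

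- *$e$ is flippable in $R$ or in $B$;*
- *$e$ separates two different faces of $P$, and its triangle of $R$ on one side and its triangle of $B$ on the other form a convex quadrilateral.*

An *apex* of $e$ is the third vertex of a triangle of $R$ or $B$ that has $e$ as an edge. Call $e$ *blocked* if every closed segment joining two apexes on opposite sides of $e$ is disjoint from the closed segment $e$. By the criterion, **if all inner edges of $P$ are blocked, then $R\cup B$ is maximal**.

Being blocked is preserved by small perturbations. We may therefore allow collinear points during the construction, provided all triangles are nondegenerate, and perturb to general position at the end.

Put
$$k=\Big\lfloor \min\Big\{\frac{n-h}{2},\ \frac n4,\ \frac{n+2h}{6}\Big\}\Big\rfloor .$$
We construct a pair with excess $k$ in which all inner common edges are blocked.

### 4.1 Points on the sides of the hull

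We work in a convex polygon $\Omega$ with $h$ corners. We allow additional *flat points* in the interiors of its sides. Given two triangulations of such a configuration, we turn the flat points into inner points as follows.

Choose affine coordinates in which a side runs from $z_0=(0,0)$ to $y=(1,0)$, with $\Omega$ above it. Let its flat points be $z_i=(\xi_i,0)$, where $0<\xi_1<\dots<\xi_r<1$. Move each $z_i$ to $(\xi_i,\varepsilon\xi_i^2)$ for a small $\varepsilon>0$. Add the edges $z_0y,\dots,z_{r-1}y$ to both triangulations. The triangles $z_{i-1}z_iy$ fill the resulting pocket, and blocked edges stay blocked.

This creates $r$ inner points and $2r$ inner common edges. All these edges are blocked:

- For $1\le i<r$, the edge $z_iy$ has apexes $z_{i-1}$ and $z_{i+1}$, and $z_i$ lies inside the triangle $z_{i-1}z_{i+1}y$.
- Let $e$ be one of the $r+1$ former boundary edges. At $\varepsilon=0$, its apex in the pocket lies on the line of $e$ but outside $e$, and its other apexes lie off that line. The relevant segments miss $e$ at $\varepsilon=0$, and hence also for small $\varepsilon$.

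So flat points contribute zero to the excess.

This settles the case $k=0$. There either $n=h$, or $n=h+1$ and $h\ge4$. Choose two adjacent corners of $\Omega$. If $n=h+1$, put one flat point on a side containing neither of them. Let $R$ use all diagonals from the first corner and $B$ all diagonals from the second. They share no diagonal, so the excess is $0$.

From now on $k\ge1$.

### 4.2 Two blocks

A *block* is a triangle or quadrilateral. Some of its sides are *walls*, which will lie on the boundary of $\Omega$. The others are *gates*. Inside a block we place new points and common edges, depending on a small parameter $\delta>0$. They divide the block into triangles and one *cap* for each gate.

A cap is a strictly convex polygon $x,v_1,\dots,v_r,y$, listed counterclockwise, where $r\ge2$, $xy$ is the gate, and the $v_i$ are new points. Our blocks have the following properties for all small $\delta$.

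**(C1)** Each cap has two triangulations $T^+,T^-$ with no common diagonal. In $T^+$ no diagonal ends at $v_1$. The triangle $xv_1y$ belongs to $T^-$.

**(C2)** As $\delta\to0$, the point $v_1$ tends to $x$. The apex of $xv_1$ outside the cap tends to the other endpoint $x'$ of the wall at $x$.

**(C3)** Every new common edge is blocked, with apexes taken from the triangles of the block and from both triangulations of each cap.

**(C4)** The number of new common edges is twice the number of new points, plus one.

**The fan** has any number $r\ge2$ of new points. Take the triangle $x=(1,0)$, $c=(0,3)$, $y=(-1,0)$, with gate $xy$. Put $v_i=(\xi_i,1-\xi_i^2)$, where
$$1-\delta=\xi_1>\xi_2>\dots>\xi_r>-1.$$
The common edges are the path $x,v_1,\dots,v_r,y$ and the edges $cv_i$. Let $T^+$ use all diagonals of the cap from $x$, and let $T^-$ use all diagonals from $y$. Properties (C1), (C2) and (C4) are immediate.

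The point $c$ lies above every tangent to the parabolic arc. So a segment from $c$ to a vertex of the cap meets the cap only in that vertex. This shows that the path edges are blocked. The apexes of $cv_i$ are the two path neighbours of $v_i$. The segment between them lies in the cap and avoids $v_i$, so $cv_i$ is blocked too. This proves (C3).

**The rung** has four new points. Take the square
$$a=(0,1),\quad c=(0,0),\quad c'=(1,0),\quad a'=(1,1),$$
with walls $ac$ and $a'c'$. Put
$$u=(\delta^2,\,1-\delta),\quad v=(2\delta,\,\delta),\quad v'=(1-2\delta,\,\delta),\quad u'=(1-\delta^2,\,1-\delta).$$
The nine common edges are $ua,uc,uv,vc$, their mirror images $u'a',u'c',u'v',v'c'$, and $vv'$.

For small $\delta$, the point $u$ lies inside the triangle $acv$, and $v$ lies inside the triangle $cuv'$. The square is thus divided into the triangles $acu$ and $cuv$, their mirror images, and two strictly convex caps:

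| cap | diagonals of $T^+$ | diagonals of $T^-$ |
|---|---|---|
| $a,u,v,v',u',a'$ | $av,\ vu',\ au'$ | $a'v',\ v'u,\ a'u$ |
| $c',v',v,c$ | $c'v$ | $cv'$ |

Properties (C1), (C2) and (C4) are again immediate. For (C3), mirror symmetry leaves five edges to check.

| edge | apexes on one side | apexes on the other | why it is blocked |
|---|---|---|---|
| $uc$ | $a$ | $v$ | $u$ is inside the triangle $acv$ |
| $ua$ | $c$ | $v,a'$ | the edge shrinks to $a$, and $cv,ca'$ stay away from $a$ |
| $vc$ | $u$ | $v',c'$ | the edge shrinks to $c$, and $uv',uc'$ tend to $ac'$ |
| $uv$ | $c$ | $a,v'$ | $ca$ is to the left of the edge, and $cv'$ reaches height $\delta$ only at $v'$ |
| $vv'$ | $c,c'$ | $u,u'$ | see below |

At height $\delta$, the segments $cu$ and $cu'$ have abscissas $\delta^3/(1-\delta)$ and $\delta(1+\delta)$. Both are less than $2\delta$, so both segments pass to the left of $v$. Symmetrically, $c'u'$ and $c'u$ pass to the right of $v'$. This proves (C3).

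A fan can be placed in any triangle by an affine map. A rung can be placed in any strictly convex quadrilateral, with a prescribed pair of opposite sides as walls, by a projective map that is finite on the square. We take these maps orientation-preserving and independent of $\delta$. They preserve segments and their intersections, and hence (C1)–(C4).

### 4.3 Placing $k$ blocks

The *boundary points* are the corners of $\Omega$ and the flat points. A *fan at a corner* $c$ occupies the triangle formed by $c$ and its two neighbouring boundary points. At first, every fan has two new points.

**Case $k\le h$.** Choose $k$ corners so that exactly $\max\{0,2k-h\}$ sides have both ends chosen. To do so, make the chosen corners pairwise nonadjacent if $2k\le h$, and make the unchosen corners pairwise nonadjacent otherwise.

Put one flat point on each side with both ends chosen, and put a fan at each chosen corner. Call the convex hull of the unchosen corners and the flat points the *core*. The number of points used is
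$$\max\{h,2k\}+2k\le n.$$

**Case $k>h$.** Let $\ell=k-h$ and fix a corner. On its two sides put flat points $p_0,\dots,p_\ell$ and $q_0,\dots,q_\ell$, in order of increasing distance from the corner. Put one flat point on each of the other $h-2$ sides.

Put a fan at every corner. For $1\le i\le\ell$, put a rung in the quadrilateral $p_{i-1}p_iq_iq_{i-1}$, with walls $p_{i-1}p_i$ and $q_{i-1}q_i$.

There are now $\ell+1$ *cores*. The first $\ell$ are the segments $p_iq_i$ for $0\le i<\ell$. The last is the convex hull of $p_\ell$, $q_\ell$ and the flat points on the other $h-2$ sides. There are $2k$ boundary points, so the number of points used is
$$2k+2h+4\ell=6k-2h\le n.$$

In either case, enlarge one fan so that there are exactly $n$ points. Both layouts have these properties:

- Each core is a segment or a strictly convex polygon.
- The blocks and cores cover $\Omega$, and every gate is an edge of a core.
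- If a vertex $x$ of a core is flat, no other vertex of that core lies on the side of $\Omega$ through $x$.

Let $P$ consist of the boundary edges of $\Omega$ and the new common edges of all blocks. Its bounded faces are the triangles of the blocks, together with one face $F$ for each core. The face $F$ is the union of the core and the caps on its edges.

Each such $F$ is strictly convex. At a new point, its angle is an angle of a cap. At a corner of $\Omega$, its angle is less than $\pi$. At a flat point, its angle is a proper part of a straight angle.

### 4.4 Triangulating the faces

We triangulate each face $F$ in two ways.

- For $R$, use $T^+$ in each cap, the edges of the core, and any triangulation of the core.
- For $B$, use in each cap all triangles of $T^-$ except $xv_1y$. What remains of $F$ is a convex polygon $F'$. Its vertices are the vertices of the core and the first new vertex $v_1$ of each cap. Triangulate $F'$ by all diagonals from one of these vertices $v_1$.

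The two triangulations of $F$ have no common diagonal. Indeed, the diagonals of $T^-$ are not in $R$ by (C1). Every other diagonal of $B$ ends at a vertex $v_1$, where $R$ has no diagonal of $F$. Hence $R\cap B=P$.

By (C3), every inner edge of $P$ is blocked, except possibly the first edge $xv_1$ of a cap. This edge may have a new apex $z$ in $B$, which is a vertex of $F'$ other than $x$ and $v_1$.

Each vertex of the core is the first vertex of at most one cap of $F$. So by (C2), as $\delta\to0$ the apex $z$ tends to a vertex $z_0\ne x$ of the core. The apex on the other side tends to $x'$, and the edge $xv_1$ shrinks to $x$.

The segment $x'z_0$ does not contain $x$. This is clear if $x$ is a corner of $\Omega$. If $x$ is flat, it holds because $z_0$ is not on the side through $x$. Therefore $xv_1$ is blocked for small $\delta$.

Fix such a $\delta$. Move the flat points inside as in Section 4.1, and perturb to general position. The result has $n$ points, exactly $h$ of them on the hull, and all inner common edges are blocked. So $R\cup B$ is maximal. There are $k$ blocks, so (C4) and Section 4.1 give $X=k$. By (1) and Proposition 6, Theorem 1 follows. ∎

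### 4.5 Proof of Theorem 2

The lower bound is in Proposition 6. For the construction, let $k=\lfloor\min\{(n-h)/2,\ n/4\}\rfloor$. If $k\le h$, the construction above applies unchanged.

If $k>h$, replace every rung by a *short rung*. In the same square, take the two points
$$u=(\delta^2,\,1-\delta),\qquad w=(1-\delta^2,\,\delta),$$
and the five common edges $ua,uc,uw,wa',wc'$. The caps are the convex quadrilaterals $a,u,w,a'$ and $c',w,u,c$. Properties (C1), (C2) and (C4) hold.

The edge $ua$ shrinks to $a$. It has apex $c$ on one side and apexes $w,a'$ on the other, so it is blocked. The edge $uc$ has apex $a$ on one side and apexes $w,c'$ on the other. It is blocked because it lies strictly below the line $ac'$, while $w$ lies above that line. By the half-turn symmetry, $wc'$ and $wa'$ are blocked too.

The remaining edge $uw$ is unflippable whenever one cap uses $T^+$ and the other uses $T^-$. Its two apexes are then $a,c$ or $a',c'$.

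Carry out Section 4.4, and then exchange $R$ and $B$ in every second face $F$ along the sequence of cores. In each triangulation, every edge $uw$ now has a triangle of $T^+$ on one side and a triangle of $T^-$ on the other, so it is unflippable. All other inner common edges are blocked as before.

The pair is therefore stable and has excess $k$. It uses $4k\le n$ points before one fan is enlarged. By (1), this proves Theorem 2. ∎
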